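\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem*{mthm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{ques}[lem]{Question}
\newtheorem{para}[lem]{}

\newcommand{\AR}{\texttt{(AR)}}
\newcommand{\GAR}{\texttt{(GAR)}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\M}{\mathfrak{M}}
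\newcommand{\ol}{\overline}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{lem}

\begin{document}

\title{Weights and liftings of self-orthogonal modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Auslander-Reiten Conjecture ascends along flat graded extensions of commutative rings: if the fiber satisfies the conjecture and the base satisfies its asymptotic form, then the extension satisfies the conjecture. For a tensor product the two hypotheses may be interchanged, and then every self-orthogonal module lifts to the base. The modules are not assumed to be graded, and no condition is placed on depth, singular locus, or characteristic. As an application, we obtain the conjecture for tensor products and Tor-independent intersections of graded rings from the main classes where its asymptotic form is known.
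\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nasseh, Ono, and Yoshino~\cite{NOY1,NOY} developed their theory of na\"{\i}ve liftings in order to attack the commutative form of the \emph{Auslander-Reiten Conjecture}. Call a finitely generated module $M$ over a commutative noetherian ring $T$ \emph{self-orthogonal} if $\Ext^i_T(M,M\oplus T)=0$ for all $i\geq 1$.

\begin{conj}[\cite{AR}]\label{conj}
Over a commutative noetherian local ring, every self-orthogonal module is free.
\end{conj}

The analogous statement for Artin algebras was recently disproved~\cite{OAI}. In the commutative setting the conjecture holds for normal rings~\cite{HL,Ki} and in a number of other cases; see, for instance, \cite{Ar,ADS,AINS,CH,HSV,Ku,Ly,NSW,Se}. Many of those results establish the second, stronger, of the following two conditions on a local ring $T$.
\begin{enumerate}
\item[\AR] Every self-orthogonal $T$-module is free.
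\item[\GAR] Every finitely generated $T$-module $M$ with $\Ext^i_T(M,M\oplus T)=0$ for all $i\gg0$ has finite projective dimension.
\end{enumerate}
The next paragraph describes the problem that we address.

\begin{para}
The lifting approach compares a ring with a subring $A$ over which it is flat, and tries to show that self-orthogonal modules come from $A$. In the DG setting, \cite[Conjecture 6.10]{NOY} predicts this for modules that are perfect over $A$. For ordinary rings, the basic questions are whether self-orthogonal modules lift along a flat local homomorphism $A\to R$, and whether \AR\ passes from the base and the fiber to $R$. The classical case is that of a complete intersection fiber, which is handled by lifting along regular sequences~\cite{AY,ADS}. That method depends on the fiber being obtained by adjoining finitely many variables, so it does not extend to other fibers.
\end{para}

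Our main result answers these questions for graded extensions whose fibers need not be complete intersections.

\begin{mthm*}
Let $B=\bigoplus_{i\geq0}B_i$ be a commutative noetherian graded ring such that $B_0=(A,\m,k)$ is a complete local ring and $B$ is flat over $A$. Let $R=\prod_{i\geq0}B_i$ be the completion of $B$, and set $S=R/\m R$.
\begin{enumerate}[\rm(a)]
\item If $S$ satisfies \AR, then every self-orthogonal $R$-module of finite flat dimension over $A$ is free.
\item If $A$ satisfies \GAR, then every self-orthogonal $R$-module has finite flat dimension over $A$.
\item Suppose that $k$ is a coefficient field of $A$ and $B=A\otimes_kC$ for a graded $k$-algebra $C$. If $S$ satisfies \GAR, then the self-orthogonal $R$-modules are precisely the modules $R\otimes_AL$ with $L$ a self-orthogonal $A$-module.
\end{enumerate}
In particular, $R$ satisfies \AR\ whenever $A$ satisfies \GAR\ and $S$ satisfies \AR. In the situation of {\rm(c)}, $R$ satisfies \AR\ if and only if $A$ does.
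\end{mthm*}

Part (a) has no hypothesis on the base. It is a counterpart of \cite[Conjecture 6.10]{NOY} for ordinary graded rings. Part (c) produces actual liftings, hence also na\"{\i}ve ones, without assuming that the module is perfect over $A$. The theorem has the following symmetric consequence. Here a complete local $k$-algebra is \emph{quasi-homogeneous} if it is the completion of a finitely generated non-negatively graded $k$-algebra with degree zero part $k$.

\begin{cor}\label{cor:tensor}
Let $T_1,T_2$ be complete local rings with coefficient field $k$, at least one of which is quasi-homogeneous. If both satisfy \AR\ and at least one satisfies \GAR, then $T_1\cotimes_kT_2$ satisfies \AR.
\end{cor}

These are ascent theorems, and they fall short of deciding Conjecture~\ref{conj}, even for Gorenstein rings. For $A=k$, the Main Theorem says nothing new.

The proof starts from the principle that rigid modules can be graded. We owe this idea to Keller, Murfet, and Van den Bergh~\cite[Proposition 6.1]{KMV}, who proved it over an algebraically closed field of characteristic zero. See also Huisgen-Zimmermann and Saor\'{\i}n~\cite{HZS} for the invariance of rigid objects under connected groups of automorphisms. The new step is to use the resulting weights to transfer vanishing of Ext to the base and to the fiber separately. Such a transfer is false for ungraded modules, and our arguments for it use commutativity.\vspace{6pt}

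The paper is arranged in the following way.\vspace{6pt}

Section~\ref{sec:back} fixes notation and records three standard lemmas. In Section~\ref{sec:weights} we prove a version of the gradability theorem over an arbitrary complete local base; see Theorem~\ref{thm:grad}. Section~\ref{sec:descent} contains the four descent statements for graded modules on which the paper rests.\vspace{6pt}

Section~\ref{sec:main} proves the Main Theorem and Corollary~\ref{cor:tensor}, and extends the latter to Tor-independent intersections. Appendix~\ref{sec:app} lists rings known to satisfy \GAR\ and states the resulting unconditional cases of Conjecture~\ref{conj}.

\section{Background and setting}\label{sec:back}

This section collects the conventions and the elementary facts that are used later. All rings are commutative and, except for one tensor product in the proof of Proposition~\ref{prop:evfiber}, noetherian.

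\begin{para}
A complex is \emph{homologically finite} if its total homology is finitely generated. It is \emph{perfect} if it is quasiisomorphic to a bounded complex of finitely generated projective modules. For a finite sequence $f$ of ring elements and a complex $E$, we write $K(f;E)$ for the Koszul complex with coefficients in $E$. It has a finite filtration whose subquotients are shifts of $E$.
\end{para}

\begin{para}\label{setting}
For the rest of the paper, $A,\m,k,B,R,S$ are as in the Main Theorem. Thus each $B_i$ is a finitely generated free $A$-module, and $R$ is the completion of $B$ at $\M=\m\oplus B_+$, where $B_+=\bigoplus_{i>0}B_i$. Set $C=B/\m B$, so that $S$ is the completion of $C$. We say that we are in the \emph{product case} if $k\subseteq A$ is a coefficient field and $B=A\otimes_kC$. Then $R$ is flat over $S$ and $R/\n R=A$, where $\n$ is the maximal ideal of $S$.

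To avoid confusion with homological degrees, degrees for the grading of $B$ are called \emph{weights}. For complexes $X,Y$ of graded modules, $X_j$ is the weight $j$ part of $X$, and $\RHom(X,Y)_w$ and $\Ext^i(X,Y)_w$ are formed from the maps that raise weights by $w$. If $X$ is homologically finite and $Y$ is bounded, then $\Ext^i(X,Y)=\bigoplus_w\Ext^i(X,Y)_w$. A finitely generated graded $B$-module $N$ has completion $R\otimes_BN=\prod_jN_j$, which is zero only if $N=0$.
\end{para}

\begin{lem}\label{lem:koszul}
Let $E$ be a complex with finitely generated homology modules over a local ring, and let $f$ be a sequence in the maximal ideal. If $\HH_i(K(f;E))=0$ for some $i$, then $\HH_i(E)=0$. The same holds for complexes of graded $B$-modules and homogeneous sequences in $\M$.
\end{lem}

\begin{proof}
For a single element, $\HH_i(E)/f\HH_i(E)$ embeds in $\HH_i(K(f;E))$. Apply Nakayama's Lemma and induct on the length of $f$.
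\end{proof}

\begin{lem}\label{lem:syz}
Let $M$ be a self-orthogonal module over a local ring $T$. Then every syzygy $\Omega^nM$ is self-orthogonal. If one of them is free, then $M$ is free.
\end{lem}

\begin{proof}
For $i\geq1$ we have $\Ext^i_T(\Omega M,T)\cong\Ext^{i+1}_T(M,T)=0$ and
\[
\Ext_T^i(\Omega M,\Omega M)\cong\Ext_T^{i+1}(M,\Omega M)\cong\Ext_T^i(M,M)=0.
\]
If $M\neq0$ has finite projective dimension $p$, then $\Ext^p_T(M,T)\neq0$, so $p=0$.
\end{proof}

In particular, \GAR\ implies \AR.

\begin{lem}\label{lem:gar}
Let $T$ be a local ring that satisfies \GAR, and let $X$ be a homologically finite $T$-complex. If $\Ext^i_T(X,X\oplus T)=0$ for $i\gg0$, then $X$ is perfect.
\end{lem}

\begin{proof}
Truncating a free resolution of $X$ gives a triangle $P\to X\to\shift^nU\to\shift P$, where $P$ is perfect and $U$ is a finitely generated module. The complexes $\RHom_T(X,P)$ and $\RHom_T(P,X\oplus P\oplus T)$ have bounded homology. Therefore, so does $\RHom_T(U,U\oplus T)$. Hence $U$ has finite projective dimension.
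\end{proof}

\section{Weights on rigid modules}\label{sec:weights}

In this section we show that an $R$-module without self-extensions in degree one becomes graded after a faithfully flat extension of $A$. The hypotheses \AR\ and \GAR\ will be applied only to the original rings, so we do not need them to survive this extension.

\begin{para}\label{basechange}
Let $t$ be an indeterminate and $u=1+t$. Choose a complete local ring $(A',\m',k')$ and a ring homomorphism $A[[t]]\to A'$ such that
\begin{enumerate}[\rm(i)]
\item $A\to A'$ is flat and $\m'=\m A'$;
\item $k'$ is algebraically closed, and the image of $u$ in $k'$ is not a root of unity.
\end{enumerate}
To obtain $A'$, localize $A[[t]]$ at $\m A[[t]]$, enlarge the residue field $k((t))$ to its algebraic closure by \cite[$0_{\rm III}$.10.3.1]{EGA}, and complete. In the product case we make an explicit choice: write $A=k[[x_1,\dots,x_e]]/\mathfrak a$, let $k'$ be an algebraic closure of $k((t))$, and take $A'=k'[[x_1,\dots,x_e]]/(\mathfrak a)$.

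Set $B'=A'\otimes_AB$, and define $R',C',S'$ from $B'$ as in~\ref{setting}. The local homomorphisms $R\to R'$ and $S\to S'$ are flat by the local criterion of flatness. In the product case, $B'=A'\otimes_{k'}C'$.
\end{para}

\begin{thm}\label{thm:grad}
Let $M$ be a finitely generated $R$-module with $\Ext^1_R(M,M)=0$. Then there is a finitely generated graded $B'$-module $N$ with $R'\otimes_{B'}N\cong R'\otimes_RM$.
\end{thm}

\begin{proof}
Let $\sigma$ be the automorphism of $R[[t]]=\prod_iB_i[[t]]$ that multiplies the $i$-th factor by $u^i$. Put $L=R[[t]]\otimes_RM$, and let $L^\sigma$ be $L$ with the action twisted by $\sigma$. The element $t$ is regular on $L$ and $L^\sigma$, and both modules reduce to $M$ modulo $t$. In the exact sequence
\[
\Ext^1_{R[[t]]}(L,L^\sigma)\xrightarrow{\,t\,}\Ext^1_{R[[t]]}(L,L^\sigma)\to\Ext^1_{R[[t]]}(L,M)\cong\Ext^1_R(M,M),
\]
the last term is zero, so the first is zero by Nakayama's Lemma. Therefore, the identity of $M$ lifts to a homomorphism $L\to L^\sigma$, which is an isomorphism, again by Nakayama's Lemma. Extending scalars along $R[[t]]\to R'$ gives an $A'$-linear automorphism $\phi$ of $M'=R'\otimes_RM$ such that
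\begin{equation}\label{eq:phi}
\phi(bx)=u^ib\,\phi(x)\qquad\text{for all $b\in B'_i$ and $x\in M'$.}
\end{equation}

Let $I_n=\prod_{i\geq n}B'_i$ and $V^n=M'/I_nM'$. Then $V^n$ is a finitely generated $A'$-module on which $\phi$ acts, and $M'=\varprojlim V^n$. The $A'$-algebra generated by $\phi$ acting on $V^n$ is module-finite, and so is a product of local rings with residue field $k'$. This gives a finite decomposition $V^n=\bigoplus_\lambda V^n_\lambda$, where $V^n_\lambda$ is the summand belonging to the maximal ideal at which $\phi$ has residue $\lambda\in(k')^\times$. These decompositions are compatible as $n$ varies. By~\eqref{eq:phi}, we have $B'_iV^n_\lambda\subseteq V^n_{u^i\lambda}$.

Let $\Lambda$ be the finite set of those $\lambda$ that occur in $V^1$. The kernel of $V^{n+1}\to V^n$ is a quotient of $B'_n\otimes_{A'}V^1$, so only elements of $u^n\Lambda$ occur in it. Since $u$ is not a root of unity in $k'$, for each $\lambda$ the system $(V^n_\lambda)_n$ is eventually constant, with value $M'_\lambda$, say. Thus $M'=\prod_\lambda M'_\lambda$.

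Choose a function $d\colon(k')^\times\to\mathbb Z$ with $d(u\lambda)=d(\lambda)+1$, and set $N_j=\bigoplus_{d(\lambda)=j}M'_\lambda$. Each of these sums is finite, and $N_j=0$ for $j<j_0=\min d(\Lambda)$. We have
\[
M'=\prod_jN_j,\qquad B'_iN_j\subseteq N_{i+j},\qquad I_nM'\subseteq\prod_{j\geq n+j_0}N_j.
\]
So $N=\bigoplus_jN_j$ is a graded $B'$-module whose action induces that of $R'$ on $M'$. Choose finitely many homogeneous elements of $N$ whose images generate $V^1$. They generate $M'$ over $R'$ by Nakayama's Lemma. Comparing homogeneous components shows that they generate $N$ over $B'$. Hence $R'\otimes_{B'}N=\prod_jN_j=M'$.
\end{proof}

\begin{para}\label{model}
We call $N$ a \emph{graded model} of $M$. By flat base change and~\ref{setting}, we have the following for each $i$.
\begin{enumerate}[\rm(i)]
\item $\Ext^i_R(M,M\oplus R)=0$ if and only if $\Ext^i_{B'}(N,N\oplus B')=0$.
\item $\Tor_i^A(k,M)\cong\Tor^R_i(S,M)$ vanishes if and only if $\Tor_i^{A'}(k',N)$ does.
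\item In the product case, $\Tor_i^S(k,M)\cong\Tor_i^R(A,M)$ vanishes if and only if $\Tor_i^{C'}(k',N)$ does.
\end{enumerate}
\end{para}

\section{Ext vanishing over the base and the fiber}\label{sec:descent}

Here we work with graded modules over $B$; in Section~\ref{sec:main} the results are applied to $B'$. Propositions~\ref{prop:evbase} and~\ref{prop:fiber} hold for every flat $B$. Propositions~\ref{prop:evfiber} and~\ref{prop:base} interchange the roles of the base and the fiber in the product case.

\begin{prop}\label{prop:evbase}
Let $X,Y$ be bounded complexes of finitely generated graded $B$-modules that are homologically finite over $A$. If $\Ext^i_B(X,Y)=0$ for $i\gg0$, then $\Ext^i_A(X,Y)=0$ for $i\gg0$.
\end{prop}

\begin{proof}
The homology of $X$ and $Y$ lies in finitely many weights, so $\RHom_A(X,Y)_v$ is acyclic for all but finitely many $v$. Suppose that the conclusion fails, and let $w$ be the largest weight such that $\RHom_A(X,Y)_w$ has unbounded homology. For large $s$, the subcomplex $Y_{>s}$ is acyclic. Passing to the quotient, we may assume that $Y_j=0$ for $j>s$.

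Set $X^0=X$, and let $X^{p+1}$ be the kernel of the multiplication map $B\otimes_AX^p\to X^p$. Since $B$ is flat over $A$, we have triangles
\begin{equation}\label{eq:tri}
\RHom_B(X^p,Y)_w\to\RHom_A(X^p,Y)_w\to\RHom_B(X^{p+1},Y)_w\to.
\end{equation}
The map $b\otimes x\mapsto b\otimes x-1\otimes bx$ identifies $B_+\otimes_AX^p$ with $X^{p+1}$ as complexes of graded $A$-modules. Hence $X^p\cong B_+^{\otimes_Ap}\otimes_AX$ over $A$. This has two consequences.

First, the lowest weight of $X^p$ tends to infinity with $p$. As $Y_j=0$ for $j>s$, the complex $\RHom_B(X^p,Y)_w$ is acyclic for $p\gg0$.

Second, each $(B_+^{\otimes_Ap})_j$ is a finitely generated free $A$-module, and is zero for $j<p$. So the middle term of~\eqref{eq:tri} is quasiisomorphic to a finite direct sum of complexes $\RHom_A(X,Y)_{w+j}$ with $j\geq p$. For $p\geq1$ it has bounded homology, by the choice of $w$.

Descending induction on $p$ now shows that $\RHom_B(X^1,Y)_w$ has bounded homology. By hypothesis, so does $\RHom_B(X,Y)_w$. Triangle~\eqref{eq:tri} with $p=0$ contradicts the choice of $w$.
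\end{proof}

\begin{prop}\label{prop:fiber}
Let $N,Y$ be finitely generated graded $B$-modules that are flat over $A$. If $\Ext^i_B(N,Y)=0$ for all $i\geq1$, then $\Ext^i_C(N/\m N,Y/\m Y)=0$ for all $i\geq1$.
\end{prop}

\begin{proof}
Let $F$ be a minimal graded free resolution of $N$. By flatness, $k\otimes_AF$ is a minimal graded free resolution of $N/\m N$ over $C$. Since $C_0=k$, there is an integer $a$ such that the $i$-th term of $F$ is generated in weights at least $a+i$.

Let $f$ be a homogeneous generating sequence of $B_+$. The homology of $K(f;Y)$ vanishes in weights greater than some $s$. For $j>s$, the complex $K(f;Y)_j$ is a bounded exact complex of free $A$-modules, hence is contractible. So the projection
\[
K(f;Y)\to Z=K(f;Y)/K(f;Y)_{>s}
\]
is a quasiisomorphism, and remains one after applying $k\otimes_A-$.

The complex $D=\Hom_B(F,Z)$ is quasiisomorphic to $K(f;\Hom_B(F,Y))$, so $\HH^i(D)=0$ for $i\geq1$. Each $D_w$ consists of finitely generated free $A$-modules. It is bounded, because the $i$-th term of $F$ has no non-zero maps of weight $w$ to $Z$ once $a+i+w>s$. It follows that $\HH^i(k\otimes_AD_w)=0$ for all $i\geq1$. Finally,
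\[
k\otimes_AD\simeq K\bigl(f;\RHom_C(N/\m N,Y/\m Y)\bigr),
\]
and Lemma~\ref{lem:koszul} gives the assertion.
\end{proof}

\begin{prop}\label{prop:evfiber}
In the product case, let $X,Y$ be bounded complexes of finitely generated graded $B$-modules whose homology has finite length. If $\Ext^i_B(X,Y)=0$ for $i\gg0$, then $\Ext^i_C(X,Y)=0$ for $i\gg0$.
\end{prop}

\begin{proof}
Over $C$, both complexes are obtained by finitely many extensions from shifts and twists of $k$. The space $\Ext^i_C(k,k)$ is finite dimensional and lies in weights at most $-i$. Hence each $\Ext^i_C(X,Y)$ is finite dimensional, is zero for $i\ll0$, and lies in weights at most $b-i$ for some constant $b$.

We claim that if $q$ is the least integer with $\Ext^q_C(X,Y)_w\neq0$, then $\Ext^q_B(X,Y)_w$ is non-zero. Let $P\to X$ be a resolution by finitely generated graded free $B$-modules, and set $D=\Hom_C(P,Y)_w$. Since $P$ consists of free $C$-modules, $\HH^i(D)=\Ext^i_C(X,Y)_w$. The actions of $A$ on $Y$ and $P$ make $D$ a complex of modules over $A^e=A\otimes_kA$, with $D^i=0$ for $i\ll0$. Its terms are finite sums of modules $\Hom_k(A,V)\cong\Hom_A(A^e,V)$, with $V$ an $A$-module, and such modules are acyclic for $\Hom_{A^e}(A,-)$. Therefore,
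\[
\RHom_{A^e}(A,D)\simeq\Hom_{A^e}(A,D)=\Hom_B(P,Y)_w.
\]
Taking the lowest cohomology gives $\Ext^q_B(X,Y)_w\cong\Hom_{A^e}(A,\HH^q(D))$. The space $\HH^q(D)$ is non-zero and finite dimensional, so $\m\otimes1$ and $1\otimes\m$ act nilpotently on it. These actions commute, so some non-zero element is killed by both. That element defines a non-zero $A^e$-linear map $A\to k\to\HH^q(D)$, and the claim follows.

Choose $c$ with $\Ext^i_B(X,Y)=0$ for $i>c$. The space $\bigoplus_{i\leq c}\Ext^i_C(X,Y)$ is finite dimensional, so it is zero in weights less than some $w_0$. By the claim, $\Ext^i_C(X,Y)_w=0$ for all $i$ and all $w<w_0$. Thus $\Ext^i_C(X,Y)=0$ whenever $b-i<w_0$.
\end{proof}

\begin{prop}\label{prop:base}
In the product case, let $N,Y$ be finitely generated graded $B$-modules that are flat over $C$. Set $\ol N=N/C_+N$ and $\ol Y=Y/C_+Y$. If $\Ext^i_B(N,Y)=0$ for all $i\geq1$, then $\Ext^i_A(\ol N,\ol Y)=0$ for all $i\geq1$.
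\end{prop}

\begin{proof}
Let $F$ be a minimal graded free resolution of $N$. By flatness, $F/C_+F$ is a minimal graded free resolution of $\ol N$ over $A$. In particular, $\Ext^i_B(N,\ol Y)\cong\Ext^i_A(\ol N,\ol Y)$. As $A$ lies in weight zero, all terms of $F$ are generated in the finitely many weights that occur in $\ol N$.

We show that $\Ext^{\geq1}_A(\ol N,\ol Y)_w=0$ by induction on $w$. This is clear for $w\ll0$, so assume it for all weights less than $w$. By flatness, the filtration $C_{\geq j}Y$ of $C_+Y$ has subquotients $C_j\otimes_k\ol Y$ with $j\geq1$, and
\[
\Ext^i_B(N,C_j\otimes_k\ol Y)_w\cong C_j\otimes_k\Ext^i_A(\ol N,\ol Y)_{w-j}=0\qquad\text{for $i\geq1$.}
\]
Moreover, $\Hom_B(F,C_{\geq j}Y)_w=0$ for $j\gg0$. Hence $\Ext^{\geq1}_B(N,C_+Y)_w=0$. The exact sequences
\[
\Ext^i_B(N,Y)_w\to\Ext^i_A(\ol N,\ol Y)_w\to\Ext^{i+1}_B(N,C_+Y)_w
\]
complete the induction.
\end{proof}

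The next example shows that the modules in this section have to be graded.

\begin{ex}
Let $A=k[x]/(x^2)$ and $B=A[y]/(y^2)$, with $y$ of weight one. Let $N=B/(y-x)$ and $Y=B/(y)$. The resolution of $N$ has differentials $y-x$ and $y+x$ alternately, so $\Ext^i_B(N,Y)=0$ for all $i\geq1$. Both modules are free over $A$, and both reduce to $k$ modulo $\m$. Yet $\Ext^i_C(k,k)\neq0$ for all $i\geq0$. Thus Proposition~\ref{prop:fiber} fails for the ungraded module $N$.
\end{ex}

\section{Liftings and ascent}\label{sec:main}

We now combine the preceding two sections. For a finitely generated $R$-module $M$, the local criterion of flatness shows that $M$ has finite flat dimension over $A$ if and only if $\Tor^A_i(k,M)=0$ for $i\gg0$. Part (c) of the Main Theorem is proved after the two lemmas that follow the proofs of (a) and (b).\vspace{6pt}

\noindent\emph{Proof of Main Theorem}\,(a).
Let $M$ be self-orthogonal and of finite flat dimension over $A$. Since $R$ is flat over $A$, Lemma~\ref{lem:syz} allows us to replace $M$ by a syzygy and assume that $\Tor^A_{\geq1}(k,M)=0$. Let $N$ be a graded model of $M$. By~\ref{model}, it is self-orthogonal, and each $N_j$ is a free $A'$-module. Proposition~\ref{prop:fiber}, applied with $Y=N\oplus B'$, shows that $N/\m'N$ is self-orthogonal over $C'$.

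The completion of $N/\m'N$ is $S'\otimes_S(M/\m M)$. By faithful flatness, $M/\m M$ is self-orthogonal over $S$, and so it is free. Since $\Tor^R_{\geq1}(S,M)=0$, a minimal free resolution of $M$ over $R$ reduces to one of $M/\m M$ over $S$. Therefore, $M$ is free.\qed\vspace{6pt}

\noindent\emph{Proof of Main Theorem}\,(b).
Let $M$ be self-orthogonal with graded model $N$, and let $f$ be a homogeneous generating sequence of $B_+$. The complexes $X=K(f;N)$ and $K(f;B')$ are homologically finite over $A'$. They have finite filtrations by shifts and twists of $N$ and $B'$, respectively. Hence $\Ext^i_{B'}(X,X\oplus K(f;B'))=0$ for $i\gg0$. The weight zero part of $K(f;B')$ is $A'$, so Proposition~\ref{prop:evbase} gives
\[
\Ext^i_{A'}(X,X\oplus A')=0\qquad\text{for $i\gg0$.}
\]

Put $W=K(f;M)$. Its homology is finitely generated over $R/(f)=A$. As $R'/(f)=A'$, flatness shows that the natural maps
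\[
A'\otimes_AW\to K(f;R'\otimes_RM)\leftarrow X
\]
are quasiisomorphisms. Thus $\Ext^i_A(W,W\oplus A)=0$ for $i\gg0$, and $W$ is perfect over $A$ by Lemma~\ref{lem:gar}. Consequently, $k\lotimes_AW\simeq K(f;S\lotimes_RM)$ has bounded homology. By Lemma~\ref{lem:koszul}, we have $\Tor_i^A(k,M)\cong\Tor^R_i(S,M)=0$ for $i\gg0$.\qed

\begin{lem}\label{lem:finite}
In the product case, assume that $S$ satisfies \GAR. If $M$ is a self-orthogonal $R$-module, then $\Tor^S_i(k,M)=0$ for $i\gg0$.
\end{lem}

\begin{proof}
Let $x$ generate $\m$, let $f$ be a homogeneous generating sequence of $C_+$, and set $g=(x,f)$. For a graded model $N$ of $M$, the complexes $X=K(g;N)$ and $K(g;B')$ have homology of finite length. As in the proof of (b), we have $\Ext^i_{B'}(X,X\oplus K(g;B'))=0$ for $i\gg0$. By Proposition~\ref{prop:evfiber}, the same holds over $C'$.

Over $C'$, the complex $K(g;B')=K(x;A')\otimes_{k'}K(f;C')$ is quasiisomorphic to $\HH(K(x;A'))\otimes_{k'}K(f;C')$, which has $K(f;C')$ as a direct summand. Applying Lemma~\ref{lem:koszul} to $\RHom_{C'}(X,C')$, we get
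\[
\Ext^i_{C'}(X,X\oplus C')=0\qquad\text{for $i\gg0$.}
\]

Put $W=K(g;M)$. Its homology is finite dimensional over $k$, so the natural maps
\[
S'\otimes_SW\to K(g;R'\otimes_RM)\leftarrow S'\otimes_{C'}X
\]
are quasiisomorphisms. Hence $\Ext^i_S(W,W\oplus S)=0$ for $i\gg0$, and $W$ is perfect over $S$ by Lemma~\ref{lem:gar}. Now $k\lotimes_SW\simeq K(g;A\lotimes_RM)$ has bounded homology, and Lemma~\ref{lem:koszul} applies.
\end{proof}

\begin{lem}\label{lem:lift}
In the product case, let $M$ be a self-orthogonal $R$-module with $\Tor^S_{\geq1}(k,M)=0$. Then $L=M/\n M$ is self-orthogonal over $A$, and $M\cong R\otimes_AL$.
\end{lem}

\begin{proof}
Let $N$ be a graded model of $M$. By~\ref{model}, we have $\Tor^{C'}_{\geq1}(k',N)=0$. Since the weights of $N$ are bounded below, $N$ is free over $C'$. Proposition~\ref{prop:base} shows that $N/C'_+N\cong A'\otimes_AL$ is self-orthogonal over $A'$. Hence $L$ is self-orthogonal over $A$.

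The module $M$ is flat over $S$ by the local criterion. It is complete for the filtration $C_{\geq j}M$, whose subquotients are $C_j\otimes_kL$. As $\Ext^1_A(L,L)=0$, the identity of $L$ lifts step by step to an $A$-linear map $L\to M$. The induced map $R\otimes_AL\to M$ is bijective modulo $\n$, so it is surjective. Its kernel vanishes modulo $\n$, because $\Tor_1^S(k,M)=0$, and is therefore zero.
\end{proof}

\noindent\emph{Proof of Main Theorem}\,(c).
If $L$ is self-orthogonal over $A$, then $R\otimes_AL$ is self-orthogonal over $R$ by flat base change. Conversely, let $M$ be a self-orthogonal $R$-module. By Lemma~\ref{lem:finite}, there is an $n$ with $\Tor^S_{\geq1}(k,\Omega^nM)=0$. In view of Lemmas~\ref{lem:syz} and~\ref{lem:lift}, it suffices to show that $\Tor^S_{\geq1}(k,\Omega M)=0$ implies $\Tor^S_1(k,M)=0$, and then to use descending induction on $n$.

So assume that $\Tor^S_{\geq1}(k,\Omega M)=0$. By Lemma~\ref{lem:lift}, there is an exact sequence
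\[
0\to R\otimes_AL\to R^b\to M\to0
\]
for some $A$-module $L$. Then $\Tor_1^S(k,M)$ is the kernel of the map $L\to A^b$ obtained by reduction modulo $\n$. Let $\ell\in L$ be non-zero. The $A$-module $L$ embeds in $R\otimes_AL$, hence in $R^b$, and $R^b$ is a product of copies of $A$. Thus there is an $A$-linear map $\alpha\colon L\to A$ with $\alpha(\ell)\neq0$. Since $\Ext^1_R(M,R)=0$, the map $R\otimes_A\alpha$ extends to $R^b$. Reducing the extension modulo $\n$ shows that $\alpha$ factors through $L\to A^b$. Hence $\ell$ is not in the kernel, as required.

The final assertions of the Main Theorem follow from (a), (b), and (c), because $L$ is free over $A$ if and only if $R\otimes_AL$ is free over $R$.\qed\vspace{6pt}

\noindent\emph{Proof of Corollary~\ref{cor:tensor}.}
We may assume that $T_2$ is the completion of a graded $k$-algebra $C$ with $C_0=k$. Take $A=T_1$ and $B=A\otimes_kC$, so that $R=T_1\cotimes_kT_2$ and $S=T_2$. If $T_1$ satisfies \GAR, use (a) and (b). If $T_2$ does, use (c).\qed\vspace{6pt}

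Reduction to the diagonal extends Corollary~\ref{cor:tensor} to the Tor-independent intersections studied by Jorgensen and Moore~\cite{JM}.

\begin{cor}\label{cor:intersect}
Let $Q=k[[x_1,\dots,x_n]]$, and let $I,J$ be proper ideals with $\Tor^Q_{\geq1}(Q/I,Q/J)=0$. Assume that one of $Q/I$ and $Q/J$ is quasi-homogeneous. If both rings satisfy \AR\ and at least one satisfies \GAR, then $Q/(I+J)$ satisfies \AR.
\end{cor}

\begin{proof}
The ring $T=(Q/I)\cotimes_k(Q/J)$ satisfies \AR\ by Corollary~\ref{cor:tensor}. Let $z_i=x_i\otimes1-1\otimes x_i$. The homology of $K(z;T)$ is $\Tor^Q(Q/I,Q/J)$; see~\cite[Chapter V.B]{Serre}. So $z$ is a $T$-regular sequence, and $\ol T=T/(z)\cong Q/(I+J)$.

Let $M$ be a self-orthogonal $\ol T$-module. Since $T$ is complete and $\Ext^2_{\ol T}(M,M)=0$, by~\cite[Proposition 1.7]{ADS} there is a finitely generated $T$-module $U$ with $\ol T\lotimes_TU\simeq M$. Then
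\[
K\bigl(z;\RHom_T(U,U\oplus T)\bigr)\simeq\RHom_{\ol T}(M,M\oplus\ol T).
\]
By Lemma~\ref{lem:koszul}, the module $U$ is self-orthogonal. Hence $U$ is free, and so is $M$.
\end{proof}

Condition \GAR\ entered the proofs only through Lemma~\ref{lem:gar}. We do not know whether it can be avoided.

\begin{ques}
In the setting of the Main Theorem, does $R$ satisfy \AR\ whenever $A$ and $S$ both satisfy \AR?
\end{ques}

\appendix
\section{Rings that satisfy conditions \AR\ and \GAR}\label{sec:app}

This appendix combines our results with the literature to give unconditional cases of Conjecture~\ref{conj}.

\begin{para}\label{list}
A local ring $T$ satisfies \GAR\ in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $T$ is a complete intersection~\cite{AB} or a Golod ring~\cite{JS}.
\item The embedding dimension of $T$ exceeds its depth by at most three~\cite{AINS}, or by at most four if $T$ is Gorenstein~\cite{Se}.
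\item $T$ is a non-trivial fiber product over its residue field~\cite{NSW}.
\item The cube of the maximal ideal of $T$ is zero~\cite{HSV}.
\item $T$ satisfies Auslander's condition on the vanishing of cohomology~\cite{CH}.
\end{enumerate}
Some of these sources prove that $\Ext^{\gg0}_T(M,M)=0$ forces $M$ to have finite projective or injective dimension. Applying that statement to $M\oplus T$ gives \GAR. In addition, every normal local ring satisfies \AR~\cite{Ki}.
\end{para}

\begin{cor}
Condition \AR\ holds for each of the following rings.
\begin{enumerate}[\rm(a)]
\item The completion $R$ of any flat noetherian graded algebra over a complete local ring $A$ from~\ref{list}\,{\rm(i)--(v)}, provided that the fiber $S$ is normal or belongs to that list. An example is any graded algebra $A\oplus B_1\oplus B_2$ with $B_1,B_2$ finitely generated free $A$-modules.
\item Any ring $T_0\cotimes_kT_1\cotimes_k\cdots\cotimes_kT_r$, where $T_0$ is a complete local ring with coefficient field $k$ that satisfies \AR, and $T_1,\dots,T_r$ are quasi-homogeneous rings from~\ref{list}\,{\rm(i)--(v)}.
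\item Any ring $Q/(I_1+\dots+I_r)$, where $Q=k[[x_1,\dots,x_n]]$, each $I_j$ is generated by homogeneous polynomials and is Cohen-Macaulay of height at most three or Gorenstein of height four, and the height of the sum is the sum of the heights.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from the Main Theorem, and (b) follows from Corollary~\ref{cor:tensor} by induction on $r$. For (c), heights of ideals in $Q$ are subadditive, so they add up for every partial sum. Two Cohen-Macaulay ideals of $Q$ whose heights add are Tor-independent and have a Cohen-Macaulay sum~\cite[Chapter V.B]{Serre}. Now apply Corollary~\ref{cor:intersect} and~\ref{list}(ii) inductively.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} T. Araya, \emph{The Auslander-Reiten conjecture for Gorenstein rings}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1941--1944.

\bibitem{AY} T. Araya and Y. Yoshino, \emph{Remarks on a depth formula, a grade inequality and a conjecture of Auslander}, Comm. Algebra \textbf{26} (1998), 3793--3806.

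\bibitem{ADS} M. Auslander, S. Ding, and \O. Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra \textbf{156} (1993), 273--317.

\bibitem{AR} M. Auslander and I. Reiten, \emph{On a generalized version of the Nakayama conjecture}, Proc. Amer. Math. Soc. \textbf{52} (1975), 69--74.

\bibitem{AB} L. L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. \textbf{142} (2000), 285--318.

\bibitem{AINS} L. L. Avramov, S. B. Iyengar, S. Nasseh, and K. Sather-Wagstaff, \emph{Persistence of homology over commutative noetherian rings}, J. Algebra \textbf{610} (2022), 463--490.

\bibitem{CH} L. W. Christensen and H. Holm, \emph{Algebras that satisfy Auslander's condition on vanishing of cohomology}, Math. Z. \textbf{265} (2010), 21--40.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{11} (1961).

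\bibitem{HZS} B. Huisgen-Zimmermann and M. Saor\'{\i}n, \emph{Geometry of chain complexes and outer automorphisms under derived equivalence}, Trans. Amer. Math. Soc. \textbf{353} (2001), 4757--4777.

\bibitem{HL} C. Huneke and G. J. Leuschke, \emph{On a conjecture of Auslander and Reiten}, J. Algebra \textbf{275} (2004), 781--790.

\bibitem{HSV} C. Huneke, L. M. \c{S}ega, and A. N. Vraciu, \emph{Vanishing of Ext and Tor over some Cohen-Macaulay local rings}, Illinois J. Math. \textbf{48} (2004), 295--317.

\bibitem{JM} D. A. Jorgensen and W. F. Moore, \emph{Minimal intersections and vanishing (co)homology}, J. Commut. Algebra \textbf{1} (2009), 507--536.

\bibitem{JS} D. A. Jorgensen and L. M. \c{S}ega, \emph{Nonvanishing cohomology and classes of Gorenstein rings}, Adv. Math. \textbf{188} (2004), 470--490.

\bibitem{KMV} B. Keller, D. Murfet, and M. Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. \textbf{147} (2011), 591--612.

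\bibitem{Ki} K. Kimura, \emph{Auslander-Reiten conjecture for normal rings}, Israel J. Math.; arXiv:2304.03956.

\bibitem{Ku} S. Kumashiro, \emph{The Auslander-Reiten conjecture for certain non-Gorenstein Cohen-Macaulay rings}, J. Pure Appl. Algebra \textbf{227} (2023).

\bibitem{Ly} J. Lyle, \emph{On the totally acyclic condition and the Auslander-Reiten Conjecture}, preprint (2026), arXiv:2610.00022.

\bibitem{NOY1} S. Nasseh, M. Ono, and Y. Yoshino, \emph{Na\"{\i}ve liftings of DG modules}, Math. Z. \textbf{301} (2022), 1191--1210.

\bibitem{NOY} S. Nasseh, M. Ono, and Y. Yoshino, \emph{Diagonal tensor algebra and na\"{\i}ve liftings}, arXiv:2309.05293.

\bibitem{NSW} S. Nasseh and S. Sather-Wagstaff, \emph{Vanishing of Ext and Tor over fiber products}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4661--4674.

\bibitem{OAI} OpenAI, \emph{An explicit counterexample to the Auslander-Reiten conjecture}, preprint (2026), github.com/openai/math.

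\bibitem{Se} L. M. \c{S}ega, \emph{Vanishing of cohomology over Gorenstein rings of small codimension}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2313--2323.

\bibitem{Serre} J.-P. Serre, \emph{Local algebra}, Springer Monographs in Mathematics, Springer, Berlin, 2000.

\end{thebibliography}

\end{document}
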